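\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\newcommand{\playerA}{{\sf Player~A}}
\newcommand{\playerB}{{\sf Player~B}}
\newcommand{\Prover}{{\sf Prover}}
\newcommand{\Refuter}{{\sf Refuter}}
\newcommand{\convh}{{\sf CH}}
\newcommand{\DS}{{\sf DS}}
\newcommand{\val}{{\sf Val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hp}{\hat p}
\newcommand{\hq}{\hat q}

\begin{document}

\title{Multi-Dimensional Discounted-Sum Games Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

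\begin{abstract}
We consider two-player games on finite graphs with vector weights, in which one player must make the discounted sum of the weights meet a threshold in every component. Whether the winner can be computed has been an open question. We answer it for each rational discount factor. The problem is decidable if the factor has the form $1/p$. For every other factor it is undecidable, already in dimension three. For those factors, hitting a target exactly is undecidable in dimension two, and the threshold problem under partial observation is undecidable in dimension one.

The proof treats these games as Minkowski games with an expanding position. A convexity lemma lets the players challenge each other's moves, and the denominators of the reachable positions provide a timer.
\end{abstract}

\section{Introduction}

\paragraph{Discounted-sum games}
Two players, \playerA{} and \playerB, move a token forever along the edges of a finite graph. Each vertex belongs to one of them, and its owner picks the next edge. Each edge carries a weight in $\Q^d$. Given a rational \emph{discount factor} $\lambda\in(0,1)$, a play with weights $w_0,w_1,\dots$ has the \emph{discounted sum} $\sum_{n}\lambda^n w_n$. There is no randomness, and the same factor applies to all edges and all components.

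We look at three goals for \playerA. In a \emph{threshold game} all components of the sum must be non-negative. In a \emph{strict game} they must all be positive. In an \emph{exact game} the sum must be $0$. For $d=1$, threshold games are classical and lie in {\sc NP}$\,\cap\,${\sc coNP}~\cite{ZP}. In higher dimension it has been open whether any algorithm determines the winner.

\paragraph{Results}
Write $\lambda=q/p$ in lowest terms. If $q=1$, all three games are decidable in every dimension. If $q\geq 2$, then threshold games and strict games are undecidable in every dimension $d\geq 3$, and exact games are undecidable in every dimension $d\geq 2$ (Theorem~\ref{thm:main}). This holds for each fixed factor, for instance $\lambda=2/3$. It follows that the memory needed to win a strict game has no computable bound (Corollary~\ref{cor:memory}), and that one-dimensional threshold games with partial observation are undecidable (Corollary~\ref{cor:partial}). Threshold games in dimension two are not settled here.

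Our starting point is the work of Le Roux, Pauly and Raskin on Minkowski games~\cite{LPR}. There the players add vectors to a position in $\R^d$, and one of them tries to keep it bounded. An exact game is a boundedness game of this kind, on a graph, with the position multiplied by $\beta=1/\lambda$ at each step. A key idea of~\cite{LPR} is that a player with finitely many moves can track their convex hull. We use it to turn any polytope into a test on the current position (Lemma~\ref{lem:tests}). With these tests, each player can hold the other to linear constraints (Proposition~\ref{prop:guarded}).

The undecidability proof in~\cite{LPR} stores a counter as a small number that is halved and doubled. That is not possible here, because a small position is multiplied by $\beta$ whether the players want it or not. Our new ingredient is a timer. In $n$ steps a player can steer a coordinate from $0$ to $q^{1-n}$, and to no smaller positive number. The coordinate then needs about $\alpha n$ idle steps to grow back to size $1$, where $\alpha=\log q/\log\beta$. Thus two consecutive durations can be compared. A timer of this kind can be used only once, so one player first writes a whole computation into a second coordinate, and the opponent then picks a single comparison to check.

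\paragraph{Motivations and related works}
Vector weights are the usual way to impose several quantitative requirements on a controller. For the other classical payoffs, decidability is understood. Conjunctions of mean-payoff conditions are {\sc coNP}-complete~\cite{VCD}, multi-dimensional energy games are decidable~\cite{JLS}, and conjunctions of total-payoff conditions are undecidable~\cite{CDRR}.

For discounted sums, Chatterjee, Forejt and Wojtczak~\cite{CFW} solved the one-player case for factors of the form $1/p$, and showed that other factors can require infinite memory. For factors $1/p$, sums can be compared by finite automata~\cite{BCV}. The decidable half of our theorem is therefore essentially known, and we include its short proof only for completeness. Hunter and Raskin~\cite{HR} solved one-dimensional games with interval objectives, leaving open the case where singletons occur. Boker, Henzinger and Otop~\cite{BHO} isolated the \emph{target discounted-sum problem}, which amounts to a one-dimensional exact game with one vertex and two loops, and linked it to several other open problems. Such links explain why no algorithm has been found, but they do not give undecidability. To our knowledge, the nearest undecidability results all use a feature absent from our games, such as random vertices~\cite{CFKSW} or a discount factor that varies with the transition~\cite{BH}. Under partial observation, undecidability is known for mean-payoff games~\cite{DDGRT}.

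Several of our tools have earlier sources. Obtaining convex combinations through discounting is familiar from repeated games~\cite{Sorin,FM}. Lemma~\ref{lem:steer} combines the digit algorithm of rational base number systems~\cite{AFS} with an elementary separation bound in the style of Garsia~\cite{Garsia}. Two incompatible scales are a known cause of undecidability in logic~\cite{Villemaire,HS}. Encoding a computation by the spacing of events, and letting an opponent look for a local fault, goes back at least to timed automata~\cite{AD}.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} defines the games. Section~\ref{sec:aux} introduces guarded games and reduces them to discounted-sum games. Section~\ref{sec:general} describes the positions that a player can reach. Section~\ref{sec:complexity} proves the main theorem, and Section~\ref{sec:variants} derives the two corollaries. Section~\ref{sec:open} lists what remains open.

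\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda=q/p$ with coprime integers $1\leq q<p$, and $\beta=p/q$.

\paragraph{Polytopes and Minkowski sum}
For $X,Y\subseteq\R^d$ let $X+Y=\{x+y\mid x\in X,\ y\in Y\}$. A \emph{polytope} is the convex hull $\convh(F)$ of a non-empty finite set $F\subseteq\Q^d$. If $P$ is convex and $a,a'\geq 0$, then $aP+a'P=(a+a')P$. A \emph{rectangle} is a product of two bounded intervals of positive length with rational endpoints. We need the following consequence of Carath\'eodory's theorem. It is proved in~\cite[Section~3]{LPR}, where it is credited to an anonymous contributor.

\begin{lemma}[\cite{LPR}]\label{lem:LPR}
Every $F\subseteq\R^d$ satisfies $F+d\cdot\convh(F)=(d+1)\cdot\convh(F)$.
\end{lemma}

\paragraph{Arenas and strategies}
An \emph{arena} of dimension $d$ is a finite directed multigraph with an initial vertex and a weight $w(e)\in\Q^d$ on each edge $e$. Every vertex has an outgoing edge and belongs to one of the two players. A \emph{play} is an infinite path $\pi=e_0e_1\dots$ from the initial vertex, and $\DS(\pi)=\sum_{n\geq 0}\lambda^n w(e_n)$. A \emph{strategy} chooses the next edge after each finite path that ends in a vertex of its player. It is \emph{winning} if that player wins all plays consistent with it.

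\begin{definition}
\playerA{} wins the play $\pi$ in the \emph{exact game} if $\DS(\pi)=0$, in the \emph{threshold game} if $\DS(\pi)\in[0,\infty)^d$, and in the \emph{strict game} if $\DS(\pi)\in(0,\infty)^d$. All other plays are won by \playerB. Each of the three decision problems takes an arena and asks whether \playerA{} has a winning strategy.
\end{definition}

A rational target $c$ other than $0$ is covered by subtracting $(1-\lambda)c$ from all weights. Define $\iota:\R^2\to\R^3$ by $\iota(x,y)=(x,y,-x-y)$. All components of $\iota(z)$ are non-negative iff $z=0$. Applying $\iota$ to the weights therefore turns an exact game of dimension two into an equivalent threshold game of dimension three.

\paragraph{Positions}
Given an initial position $z_0\in\R^d$, the \emph{positions} along a path $\pi=e_0e_1\dots$ are defined by $z_{n+1}=\beta z_n+w(e_n)$. We set
\[
\val(z_0,\pi)\;=\;z_0+\sum_{n\geq 0}\lambda^{n+1}w(e_n)\;=\;\lim_{n\to\infty}\lambda^n z_n .
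\]
Plays start with $z_0=0$, so their value is $\lambda\,\DS(\pi)$. Moreover $\val(z_0,\pi)=\lambda^n\,\val(z_n,e_ne_{n+1}\dots)$. The three winning conditions are invariant under positive scaling, so after any prefix they can be stated in terms of $\val$ and the current position. This gives a meaning to winning \emph{from a vertex with position $z$}. A play with bounded positions has value $0$.

\section{Auxiliary games}\label{sec:aux}

This section shows that the moves of both players can be restricted by conditions on the position. We begin by producing polytopes from finitely many weights.

\begin{lemma}\label{lem:polytope}
From a polytope $P\subseteq\R^d$ one can compute a finite set $M_P\subseteq\Q^d$ such that
\[
P=\Big\{\sum_{n\geq 0}\lambda^{n+1}w_n \;\Big|\; w_0,w_1,\ldots\in M_P\Big\}.
\]
\end{lemma}
\begin{proof}
Let $P=\convh(F)$. Adding $(k-d)P$ to both sides of Lemma~\ref{lem:LPR} gives $F+kP=(k+1)P$ for all $k\geq d$. Let $F'$ be the Minkowski sum of $(p-q)d$ copies of $F$. By induction, $F'+qdP=pdP$. Hence $M_P:=\frac{1}{qd}F'$ satisfies
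\[
M_P+P=\beta P \qquad\text{and}\qquad M_P\subseteq(\beta-1)P .
\]
Since $\sum_n\lambda^{n+1}(\beta-1)=1$ and $P$ is closed and convex, all the sums in the statement lie in $P$. Conversely, let $v_0\in P$. We can choose $w_n\in M_P$ inductively so that $v_{n+1}:=\beta v_n-w_n$ lies in $P$. Then $v_0=\sum_{j<n}\lambda^{j+1}w_j+\lambda^n v_n$, and the last term tends to $0$.
\end{proof}

We call the arenas given by the next lemma \emph{tests} for $X$. All their vertices belong to \playerA.

\begin{lemma}\label{lem:tests}
Let $X\subseteq\R^2$ be a non-empty finite union of rectangles.
\begin{enumerate}
\item If the rectangles are closed, one can compute an arena of dimension two in which \playerA{} wins the exact game from position $z$ iff $z\in X$.
\item If the rectangles are open, one can compute an arena of dimension three in which \playerA{} wins the strict game from position $\iota(z)$ iff $z\in X$.
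\end{enumerate}
\end{lemma}
\begin{proof}
Given polytopes $P_1,\dots,P_k$, take an initial vertex $g$ and vertices $g_1,\dots,g_k$. For each $w\in M_{P_j}$, add an edge from $g$ to $g_j$ and a loop at $g_j$, both of weight $w$. By Lemma~\ref{lem:polytope}, the values that \playerA{} can obtain from position $v$ form the set $v+\bigcup_j P_j$. It remains to choose one polytope for each rectangle $\Gamma$ of $X$.

For the first claim take $-\Gamma$. For the second claim take the pyramid
\[
P=\big\{\,h\cdot(1,1,1)-\iota(z') \;\big|\; h\geq 0,\ \ z'+[-2h,2h]^2\subseteq\overline{\Gamma}\,\big\}.
\]
It is bounded and given by rational linear inequalities, so it is a polytope. If $z\in\Gamma$, then $z'=z$ and a small $h>0$ give a point of $\iota(z)+P$ with positive components. Conversely, suppose that $\iota(z-z')+h\cdot(1,1,1)$ has positive components, with $z'$ and $h$ as in the definition of $P$. Write $z-z'=(x,y)$. Then $x>-h$, $y>-h$ and $x+y<h$, so $|x|<2h$ and $|y|<2h$. Thus $z$ is an interior point of $\overline\Gamma$, that is, $z\in\Gamma$.
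\end{proof}

\begin{definition}
A \emph{guarded game} with rational base $b>1$ is played by \Prover{} (she) and \Refuter{} (he) on a finite directed multigraph with an initial vertex. Each vertex belongs to one of them and may be a dead end. Each edge $e$ has a weight $w(e)\in\Q^2$ and a rectangle as its \emph{guard}. The guard is open if $e$ leaves a vertex of \Prover, and closed otherwise.

The position starts at $0$, and taking $e$ changes it from $z$ to $bz+w(e)$. The move is \emph{legal} if the new position lies in the guard of $e$. A player loses at once on making an illegal move, or on having to move from a dead end. \Refuter{} wins all infinite plays.
\end{definition}

\begin{proposition}\label{prop:guarded}
From a guarded game with base $\beta^r$, where $r\geq 2$ is an integer, one can compute arenas $G_2$ and $G_3$ of dimensions two and three with the following properties.
\begin{itemize}
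\item If \Refuter{} has a winning strategy, then \playerA{} wins the exact game on $G_2$ and \playerB{} wins the strict game on $G_3$.
\item If \Prover{} has a winning strategy, then \playerB{} wins the exact game on $G_2$ and \playerA{} wins the strict game on $G_3$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $Y$ be an open rectangle that contains $0$, the closures of all guards, and all points $\beta^r z+w(e)$ where $e$ is an edge and $z$ is $0$ or lies in a guard. All positions of the guarded game lie in $Y$, including the one produced by a first illegal move.

In $G_2$, \playerA{} receives the vertices of \Refuter{} and \playerB{} those of \Prover. In $G_3$ the roles are exchanged. We replace each edge $e$ from $v$ to $v'$ by a path of $r-1$ edges of weight $0$ from $v$ to a new vertex. The new vertex belongs to the opponent of the owner of $v$ and has two outgoing edges. One \emph{accepts} the move and leads to $v'$. The other \emph{challenges} it and leads to a test for a set $X_e$. Both have weight $w(e)$ in $G_2$ and $\iota(w(e))$ in $G_3$. Together, the $r$ edges act on the position as $e$ does, up to $\iota$.

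Let $\Gamma$ be the guard of $e$. If $v$ now belongs to \playerA, put $X_e=\Gamma$. Otherwise put $X_e=\overline Y\setminus\Gamma$ in $G_2$ and $X_e=Y\setminus\Gamma$ in $G_3$. These sets are non-empty finite unions of closed rectangles in $G_2$, and of open rectangles in $G_3$, so Lemma~\ref{lem:tests} applies. Provided all earlier moves were legal, the challenger wins iff the challenged move is illegal. Finally, a dead end of \playerB{} is replaced by a test for $\overline Y$ in $G_2$ and for $Y$ in $G_3$. A dead end of \playerA{} is replaced by a test for a rectangle disjoint from $Y$.

Take a winning strategy in the guarded game. The corresponding player follows it and challenges exactly the illegal moves of the opponent. Any test that is entered is then won by this player. If no test is entered, the play simulates an infinite sequence of legal moves, so the player has the role of \Refuter. In $G_2$ the positions of such a play are bounded, and \playerA{} wins. In $G_3$ the components of its value add up to $0$, and \playerB{} wins.
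\end{proof}

\section{General results on positions}\label{sec:general}

We first note that a non-zero value shows after finitely many steps. Let $R$ bound the absolute values of all components of all weights, and put $R'=R/(\beta-1)$.

\begin{lemma}\label{lem:escape}
A component of the value of a play is positive iff the same component of some position exceeds $R'$. In that case it exceeds $R'$ in all later positions. The symmetric statement holds for negative components and $-R'$.
\end{lemma}
\begin{proof}
We work in one component. If $z_n>R'$, then $z_{n+1}>\beta R'-R=R'$, and the value from $z_n$ is at least $z_n-R\sum_j\lambda^{j+1}=z_n-R'>0$. If the value $\lim_n\lambda^n z_n$ is positive, then $z_n\to\infty$.
\end{proof}

The next lemma gives the timer. Its two parts say that a player can reach every point of a lattice within a fixed interval, and can be kept away from the lattice point $0$.

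\begin{lemma}\label{lem:steer}
Let $b=\hp/\hq\geq 2$ be in lowest terms with $\hq\geq 2$, and let $n\geq 1$. For integers $w_1,\dots,w_n$ put $z_0=0$ and $z_j=bz_{j-1}+w_j$.
\begin{enumerate}
\item If $\hq\nmid w_1$, then $|z_n|\geq\hq^{\,1-n}$.
\item For every $z\in\hq^{\,1-n}\Z$ with $|z|\leq\hp$ there are $w_1,\dots,w_n\in\{-\hp,\dots,\hp\}$ such that $z_n=z$ and $|z_j|\leq\hp$ for all $j$. If $z=\hq^{\,1-n}$, then $\hq\nmid w_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\hq^{\,n-1}z_n=\sum_{j=1}^n w_j\,\hp^{\,n-j}\hq^{\,j-1}$ is an integer congruent to $w_1\hp^{\,n-1}$ modulo $\hq$. So it is divisible by $\hq$ iff $w_1$ is. This gives the first claim and the last sentence of the second.

The rest follows by induction on $n$. For $n=1$ take $w_1=z$. For $n\geq 2$ write $z=k\hq^{\,1-n}$, and choose $w_n\in\{0,\dots,\hp-1\}$ with $w_n\hq^{\,n-1}\equiv k\pmod{\hp}$. Then
\[
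z':=\frac{z-w_n}{b}=\frac{k-w_n\hq^{\,n-1}}{\hp}\cdot\hq^{\,2-n}
\]
lies in $\hq^{\,2-n}\Z$, and $|z'|\leq 2\hp/b\leq\hp$. Apply the induction hypothesis to $z'$.
\end{proof}

\begin{example}
For $b=5/2$, the weights $1,-2,-1$ produce the positions $1,\frac12,\frac14$. The weights $1,-2,-1,0$ continue to $\frac58$, and no change of the last weight gives $\frac18$. That position is reached by $1,-3,1,\frac{}{}$\!\!\hspace{0.2em}$0$ only up to sign and a factor $5$, and exactly by $1,-2,-2,2$. In general the player has to know $n$ from the start.
\end{example}

A coordinate can also store a word. Identify an alphabet $\Sigma$ with $\{1,\dots,|\Sigma|\}$. A real number $\xi$ \emph{spells} $\sigma_1\dots\sigma_N\in\Sigma^*$ in base $b$ if the numbers $x_0=\xi$ and $x_j=bx_{j-1}-\sigma_j$ satisfy $|x_j|<\frac13$ for $1\leq j\leq N$.

\begin{lemma}\label{lem:spell}
If $b\geq 6|\Sigma|+1$, then each word over $\Sigma$ is spelled by all numbers in some non-empty open subinterval of $(-1,1)$.
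\end{lemma}
\begin{proof}
For $\xi^*=\sum_{j\leq N}\sigma_jb^{-j}$ all of $x_0,\dots,x_N$ lie in $[0,|\Sigma|/(b-1)]\subseteq[0,\frac16]$. Changing $\xi^*$ by less than $b^{-N}/6$ changes each of them by less than $\frac16$.
\end{proof}

\section{Computational complexity of the decision problems}\label{sec:complexity}

\begin{theorem}\label{thm:main}
Fix a discount factor $\lambda=q/p$ in lowest terms.
\begin{enumerate}
\item If $q=1$, then exact, threshold and strict games are decidable in all dimensions.
\item If $q\geq 2$, then the decision problem is $\Pi^0_1$-complete for exact games in each dimension $d\geq 2$, $\Pi^0_1$-complete for threshold games in each dimension $d\geq 3$, and $\Sigma^0_1$-complete for strict games in each dimension $d\geq 3$.
\end{enumerate}
\end{theorem}

The first part and the upper bounds are short. The lower bounds take two steps: from counter machines to words with prescribed distances between letters, and from such words to guarded games.

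\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
The decision problem is in $\Pi^0_1$ for exact and threshold games, and in $\Sigma^0_1$ for strict games. For $q=1$ all three are decidable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:escape}, \playerB{} wins a play of the exact game iff some position leaves $[-R',R']^d$. She wins a play of the threshold game iff some position has a component below $-R'$. \playerA{} wins a play of the strict game iff some position has all components above $R'$. These are reachability conditions, so the games are determined~\cite{GS}. By K\"onig's lemma, a strategy that enforces such a condition does so within a bounded number of steps. For a given bound, its existence is decidable. This proves the first sentence.

For $q=1$, scale the weights to integers. All positions are then integer vectors. In each component, merge the integers above $R'$ into one absorbing value, and likewise those below $-R'$. We obtain reachability games on finite graphs.
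\end{proof}

\subsection{Words with prescribed distances}

From now on $q\geq 2$. We fix
\[
\alpha=\frac{\log q}{\log\beta}>0
\]
and two positive integers $\tau$ and $\mu$ with $\tau\geq\alpha+2$ and $\alpha\mu\geq 4\tau$.

\begin{definition}
A \emph{distance specification} over an alphabet $\Sigma$ with an end marker $\$$ consists of a regular language $L\subseteq(\Sigma\setminus\{\$\})^*\$$ and finitely many \emph{rules} $(S,T,U,o)$, where $S,T,U\subseteq\Sigma\setminus\{\$\}$ and $o\in\Z$.

Consider a rule, a word $\sigma_1\dots\sigma_N\in L$, and an index $s$ with $\sigma_s\in S$. Let $t$ be the least index after $s$ with $\sigma_t\in T$, and $u$ the least index after $t$ with $\sigma_u\in U$. We require that $t$ and $u$ always exist. The \emph{error} of the rule at $s$ is
\[
(u-t)-\alpha\,(t-s-o).
\]
A \emph{model} is a word of $L$ in which all errors of all rules have absolute value less than $\tau$.
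\end{definition}

Geometrically, a rule reflects the point $s+o$ about $t$ and stretches by the factor $\alpha$. We have no direct way of copying a distance. However, two intervals have the same length iff they can be reflected, about two different centres, onto one common interval.

\paragraph{Two-counter machines}
A two-counter machine has finitely many locations, among them an initial one and a different final one, and finitely many transitions between locations. A transition $\delta$ has a test, which says of each counter whether it is zero or positive. It also has an effect $(\Delta^1(\delta),\Delta^2(\delta))\in\{-1,0,1\}^2$, which never decrements a counter tested to be zero. The machine \emph{halts} if some run leads from the initial location with both counters zero to the final location. Halting is $\Sigma^0_1$-complete~\cite{Minsky}.

\begin{proposition}\label{prop:words}
From a two-counter machine one can compute a distance specification that has a model iff the machine halts.
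\end{proposition}

\paragraph{Defining the reduction}
The alphabet consists of $\$$, a blank, and finitely many \emph{marks}. In a word of $L$ the marks appear, with blanks around them, in the order
\[
C_0\;C_1\,G_1\;C_2\,G_2\;\cdots\;C_K\,G_K,
\qquad\text{where}\quad C_k=a_k^0\,a_k^1\,a_k^2
\quad\text{and}\quad G_k=t_k\,t_k'\,u_k^2\,u_k^1\,u_k^0 ,
\]
for some $K\geq 0$. We use the same symbol for an occurrence of a mark and for its index in the word. As a letter, a mark of $C_k$ or $G_k$ records its type (one of $a^i,t,t',u^i$), the parity of $k$, whether $k=0$, whether $k=K$, and a transition $\delta_k$ common to these marks. The language $L$ imposes two more conditions.
\begin{itemize}
\item[(L1)] For $i=1,2$ we have $a_k^i-a_k^{i-1}=\mu\,(c_k^i+1)$ with $c_k^i\in\N$, and $c_0^i=0$.
\item[(L2)] The transitions $\delta_0,\dots,\delta_K$ form a path from the initial to the final location, and $(c_k^1,c_k^2)$ passes the test of $\delta_k$.
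\end{itemize}
An automaton only needs to know these distances modulo $\mu$, and whether they equal $\mu$. So $L$ is effectively regular.

For a transition $\delta$ put $o^0(\delta)=0$, $o^1(\delta)=\mu\Delta^1(\delta)$ and $o^2(\delta)=\mu\Delta^1(\delta)+\mu\Delta^2(\delta)$. For $1\leq k\leq K$ and $i=0,1,2$, we want the errors to be
\begin{align*}
E_k^i&=(u_k^i-t_k')-\alpha\,\big(t_k'-a_k^i\big),\\
F_k^i&=(u_k^i-t_k)-\alpha\,\big(t_k-a_{k-1}^i-o^i(\delta_{k-1})\big).
\end{align*}
Finitely many rules achieve this. For $E_k^i$, start at a mark of type $a^i$ outside $C_0$, go to the next mark of type $t'$, and then to the next mark of type $u^i$. For $F_k^i$, start at a mark of type $a^i$ outside $C_K$, go to the next mark of type $t$ with the opposite parity, and then to the next mark of type $u^i$. The offset is determined by the starting letter, so one rule of each kind per letter suffices.

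\paragraph{Correctness of the reduction}
\begin{proof}[Proof of Proposition~\ref{prop:words}]
For a word of $L$ put $s_k^i=a_k^i-a_{k-1}^i-o^i(\delta_{k-1})$. The definitions give
\begin{align}
E_k^i-F_k^i&=\alpha\,s_k^i-(1+\alpha)(t_k'-t_k) && (i=0,1,2), \label{eq:errors}\\
s_k^i-s_k^{i-1}&=\mu\,\big(c_k^i-c_{k-1}^i-\Delta^i(\delta_{k-1})\big) && (i=1,2). \label{eq:shifts}
\end{align}

Suppose that the word is a model. The left side of~\eqref{eq:errors} then has absolute value below $2\tau$. Subtracting two instances gives $\alpha\,|s_k^i-s_k^{i-1}|<4\tau\leq\alpha\mu$. By~\eqref{eq:shifts} the difference $s_k^i-s_k^{i-1}$ is a multiple of $\mu$, so it is $0$. Hence $c_k^i=c_{k-1}^i+\Delta^i(\delta_{k-1})$. Together with (L1) and (L2), this shows that the machine halts.

Conversely, take a halting run $\delta_0,\dots,\delta_K$, and let $c_k^1,c_k^2$ be the counter values before $\delta_k$. We place the marks from left to right, spacing those of each $C_k$ as (L1) demands. For $k\geq 1$, equation~\eqref{eq:shifts} shows that $s_k^0,s_k^1,s_k^2$ have a common value $s$. Put $C_k$ after all earlier marks, and far enough to the right that $\alpha s\geq 1+\alpha$. Choose $t_k$ with $\alpha(t_k-a_k^2)\geq 1$. Let $t_k'-t_k$ be an integer nearest to $\alpha s/(1+\alpha)$, which is at least $1$. Let $u_k^i$ be an integer nearest to $t_k'+\alpha(t_k'-a_k^i)$.

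Then $u_k^2>t_k'$ and $u_k^{i-1}-u_k^i\geq\alpha\mu-1>0$, so the marks are in the required order. We have $|E_k^i|\leq\frac12$, and~\eqref{eq:errors} gives $|F_k^i|\leq\frac12+\frac{1+\alpha}{2}<\tau$. Filling in blanks and appending $\$$ yields a model.
\end{proof}

\subsection{Checking a word in a guarded game}

\begin{proposition}\label{prop:game}
From a distance specification one can compute an integer $r\geq 2$ and a guarded game with base $\beta^r$, such that \Prover{} has a winning strategy if there is a model, and \Refuter{} has one otherwise.
\end{proposition}

\paragraph{Defining the reduction}
Choose $r\geq 2$ such that $b:=\beta^r\geq 6|\Sigma|+1$. Put $\hp=p^r$, $\hq=q^r$ and $D=\{-\hp,\dots,\hp\}$. Note that $\hq=b^{\alpha}$. We write positions as $(x,y)$. The word will be stored in $x$, and $y$ is the timer.

We describe a guard by bounds on $|x|$ and $|y|$. Such a bound is strict on the edges of \Prover{} and non-strict on those of \Refuter. A player who is said to \emph{win} moves to a dead end of the opponent.

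The game opens with a \emph{writing stage}. Here \Prover{} makes one or more moves with weights $(w,0)$, $w\in D$, and bound $\hp+1$ on both coordinates. She decides with each move whether it is the last. Then \Refuter{} makes one move with weight $(0,0)$ and bound $b(\hp+1)$ on both coordinates, which is always legal. With this move he selects the format check, or the upper or lower check of some rule. Let $(\xi,0)$ be the resulting position.

All later moves \emph{read} a letter. A move reading $\sigma$ has $x$-weight $-\sigma$ and bound $\frac13$ on $|x|$. Unless we say otherwise, it has $y$-weight $0$ and bound $1$ on $|y|$.

In the \emph{format check}, \Prover{} reads letters while the vertex tracks a deterministic automaton for $L$. She is offered the letter $\$$ only if it completes a word of $L$, and she wins by reading it.

The two checks of a rule $(S,T,U,o)$ have three stages, in which $\$$ is never offered. The \emph{runner} is \Prover{} in the upper check and \Refuter{} in the lower check.
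\begin{enumerate}
\item \emph{Searching.} \Refuter{} reads letters. With a move that reads a letter of $S$ he may end this stage.
\item \emph{Winding.} The runner reads letters, up to and including the first letter of $T$. In each move the runner chooses a $y$-weight from $D$, the first of which must not be divisible by $\hq$. The bound on $|y|$ is $\hp+1$.
\item \emph{Waiting.} The runner reads letters, with $y$-weight $0$, and wins by reading a letter of $U$. The bound on $|y|$ is $\hq^{\,1-o}b^{\tau}$ in the upper check and $\hq^{\,1-o}b^{-\tau}$ in the lower check.
\end{enumerate}
The graph is finite, and all weights and bounds are rational.

\paragraph{Correctness of the reduction}
\begin{proof}[Proof of Proposition~\ref{prop:game}]
For any $x$, at most one integer $\sigma$ satisfies $|bx-\sigma|\leq\frac13$. So if $\xi$ spells a word $W\in L$, the bounds on $|x|$ allow both players to read the letters of $W$ in order, and nothing else. Also, \Prover{} can win the format check iff $\xi$ spells a word of $L$.

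\smallskip\noindent\textbf{Claim.} Suppose that $\xi$ spells $W\in L$, and that \Refuter{} ends the searching stage at index $s$. Let $\varepsilon$ be the error of the rule at $s$. Then \Prover{} wins the upper check iff $\varepsilon<\tau$, and \Refuter{} wins the lower check iff $\varepsilon\leq-\tau$.

\smallskip
Let $t$ and $u$ be as in the rule, and put $n=t-s$ and $m=u-t$. The winding stage has $n$ moves and starts from $y=0$. The waiting stage has $m$ moves. Only the runner moves, and the runner can compute $n$ from $W$ in advance. By the first part of Lemma~\ref{lem:steer}, the move reading index $u$ produces $|y|\geq\hq^{\,1-n}b^m$. By the second part, the runner can legally end the winding stage at $y=\hq^{\,1-n}$. Then $y$ increases during the waiting stage and ends at exactly $\hq^{\,1-n}b^m$. So the runner wins iff this number respects the bound of the waiting stage, and otherwise must make an illegal move. Since $\hq=b^\alpha$ and $\varepsilon=m-\alpha(n-o)$, we have
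\[
\hq^{\,1-n}b^m=\hq^{\,1-o}\,b^{\varepsilon},
\]
and the claim follows.

\smallskip
Suppose that $W$ is a model. By Lemma~\ref{lem:steer}, a writing stage with $n$ moves lets \Prover{} produce any $\xi\in b\,\hq^{\,1-n}\Z$ with $|\xi|<1$. Since $\hq\geq 2$, for large $n$ one of these numbers lies in the interval that Lemma~\ref{lem:spell} gives for $W$. She produces this number, and thereby wins the format check. In the check of a rule, \Refuter{} must end the searching stage at some index, because he cannot read $\$$. The error there satisfies $|\varepsilon|<\tau$, so by the claim she wins both the upper and the lower check.

Suppose that there is no model. If the writing stage never ends, or \Prover{} makes an illegal move in it, then \Refuter{} wins. If $\xi$ spells no word of $L$, he selects the format check and wins. Otherwise $\xi$ spells a word of $L$ in which some rule has an error $\varepsilon$ with $|\varepsilon|\geq\tau$, at some index $s$. He selects the upper check of this rule if $\varepsilon\geq\tau$, and the lower check if $\varepsilon\leq-\tau$. He ends the searching stage at $s$, and wins by the claim.
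\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part and the upper bounds are Proposition~\ref{prop:upper}. Let $q\geq 2$. Given a two-counter machine, apply Propositions~\ref{prop:words}, \ref{prop:game} and~\ref{prop:guarded} in turn. Then \playerA{} wins the exact game on $G_2$ iff the machine does not halt, and he wins the strict game on $G_3$ iff it halts. Applying $\iota$ to the weights of $G_2$ gives the lower bound for threshold games in dimension three. Repeating a component extends all three bounds to higher dimensions.
\end{proof}

\section{Finite memory and partial observation}\label{sec:variants}

A strategy has \emph{finite memory} if it is implemented by a finite automaton that reads the edges of the play.

\begin{corollary}\label{cor:memory}
Let $q\geq 2$. It is undecidable whether \playerA{} has a finite-memory winning strategy in a strict game of dimension three. When he has one, the number of memory states he needs is not bounded by any computable function of the arena.
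\end{corollary}
\begin{proof}
As in the proof of Proposition~\ref{prop:upper}, a winning strategy makes all components of the position exceed $R'$ within a bounded number of steps. From then on every continuation wins. So \playerA{} wins iff he wins with finite memory, and the first claim follows from Theorem~\ref{thm:main}.

Whether a given finite-memory strategy wins is decidable. Indeed, in its product with the arena, the least discounted sum in each component is attained and can be computed~\cite{ZP}. A computable bound on the memory would thus make strict games decidable.
\end{proof}

In an arena with \emph{partial observation}, each edge also has a label, and \playerA{} sees only the labels. Edges leaving the same vertex of \playerA{} have distinct labels. Two paths from the initial vertex with the same sequence of labels must end in vertices with the same owner and the same set of outgoing labels. A strategy of \playerA{} has to choose the same label after both.

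\begin{corollary}\label{cor:partial}
Let $q\geq 2$. Threshold games and strict games with partial observation are undecidable in dimension one.
\end{corollary}
\begin{proof}
Take three copies of a three-dimensional arena $G$. In the $i$-th copy, give the edge $e$ the label $e$ and the $i$-th component of $w(e)$ as its weight. Add an initial vertex of \playerB{} with three edges of weight $0$, all with the same new label, leading to the initial vertices of the copies. The strategies of \playerA{} in this arena correspond to his strategies in $G$. Such a strategy wins in the new arena iff every play of $G$ consistent with it meets the condition in all three components. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Open questions}\label{sec:open}

For $q\geq 2$, Theorem~\ref{thm:main} leaves out threshold and strict games in dimension two, and exact games in dimension one. Our construction needs one coordinate for the word and one for the timer, each bounded from both sides. An algorithm for two-dimensional threshold games or one-dimensional exact games would decide the target discounted-sum problem of~\cite{BHO}, on which our results have no bearing. Could these games be undecidable as well?

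The construction also needs both players. A runner can demonstrate that a waiting time is short enough, but we can show that it is long enough only by letting the opponent fail. The argument therefore does not reach one-player games. Nor does it reach the inclusion problem for discounted-sum automata~\cite{BHO}, or the existence of equilibria with prescribed payoffs in discounted-sum games~\cite{Brice}. Is there a way to enforce lower bounds on waiting times without an opponent?

\begin{thebibliography}{99}

\bibitem{AFS} S.~Akiyama, C.~Frougny and J.~Sakarovitch. Powers of rationals modulo 1 and rational base number systems. \emph{Israel Journal of Mathematics}, 168, 2008.

\bibitem{AD} R.~Alur and D.~L. Dill. A theory of timed automata. \emph{Theoretical Computer Science}, 126, 1994.

\bibitem{BCV} S.~Bansal, S.~Chaudhuri and M.~Y. Vardi. Comparator automata in quantitative verification. In \emph{FoSSaCS}, 2018.

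\bibitem{BH} U.~Boker and G.~Hefetz. On the comparison of discounted-sum automata with multiple discount factors. In \emph{FoSSaCS}, 2023.

\bibitem{BHO} U.~Boker, T.~A. Henzinger and J.~Otop. The target discounted-sum problem. In \emph{LICS}, 2015.

\bibitem{Brice} L.~Brice. Equilibria in multiplayer graph games: an algorithmic study. arXiv:2605.19954, 2026.

\bibitem{CDRR} K.~Chatterjee, L.~Doyen, M.~Randour and J.-F. Raskin. Looking at mean-payoff and total-payoff through windows. \emph{Information and Computation}, 242, 2015.

\bibitem{CFW} K.~Chatterjee, V.~Forejt and D.~Wojtczak. Multi-objective discounted reward verification in graphs and MDPs. In \emph{LPAR}, 2013.

\bibitem{CFKSW} T.~Chen, V.~Forejt, M.~Kwiatkowska, A.~Simaitis and C.~Wiltsche. On stochastic games with multiple objectives. In \emph{MFCS}, 2013.

\bibitem{DDGRT} A.~Degorre, L.~Doyen, R.~Gentilini, J.-F. Raskin and S.~Toru\'nczyk. Energy and mean-payoff games with imperfect information. In \emph{CSL}, 2010.

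\bibitem{FM} D.~Fudenberg and E.~Maskin. On the dispensability of public randomization in discounted repeated games. \emph{Journal of Economic Theory}, 53, 1991.

\bibitem{GS} D.~Gale and F.~M. Stewart. Infinite games with perfect information. In \emph{Contributions to the Theory of Games II}, 1953.

\bibitem{Garsia} A.~M. Garsia. Arithmetic properties of Bernoulli convolutions. \emph{Transactions of the AMS}, 102, 1962.

\bibitem{HS} P.~Hieronymi and C.~Schulz. A strong version of Cobham's theorem. In \emph{STOC}, 2022.

\bibitem{HR} P.~Hunter and J.-F. Raskin. Quantitative games with interval objectives. In \emph{FSTTCS}, 2014.

\bibitem{JLS} M.~Jurdzi\'nski, R.~Lazi\'c and S.~Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. In \emph{ICALP}, 2015.

\bibitem{LPR} S.~Le~Roux, A.~Pauly and J.-F. Raskin. Minkowski games. arXiv preprint, September 2016.

\bibitem{Minsky} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

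\bibitem{Sorin} S.~Sorin. On repeated games with complete information. \emph{Mathematics of Operations Research}, 11, 1986.

\bibitem{VCD} Y.~Velner, K.~Chatterjee, L.~Doyen, T.~A. Henzinger, A.~Rabinovich and J.-F. Raskin. The complexity of multi-mean-payoff and multi-energy games. \emph{Information and Computation}, 241, 2015.

\bibitem{Villemaire} R.~Villemaire. The theory of $\langle\N,+,V_k,V_l\rangle$ is undecidable. \emph{Theoretical Computer Science}, 106, 1992.

\bibitem{ZP} U.~Zwick and M.~Paterson. The complexity of mean payoff games on graphs. \emph{Theoretical Computer Science}, 158, 1996.

\end{thebibliography}

\end{document}
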